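# The Schmidt Number Exponent of a Passive Scalar between No-Slip Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux of a passive scalar from a turbulent fluid to a solid wall is expected to vanish like a power of the molecular diffusivity $\kappa$. The power has long been disputed: the Chilton–Colburn analogy gives $2/3$, Landau and Levich proposed $3/4$, and the measurements of Shaw and Hanratty give $0.704$. We determine it for smooth stationary random flows in a channel, without any closure hypothesis. For strongly mixing flows with no transport barrier, and with any mean velocity profile, the flux is asymptotic to an explicit constant times $\kappa^{3/4}$. For nondegenerate centred Gaussian flows with long memory of Hurst index $H\in(1/2,1)$, it has exact order $\kappa^{(1+H)/(1+2H)}$, so every exponent strictly between $2/3$ and $3/4$ occurs. We also prove upper bounds that use only two-point statistics and apply to deterministic dynamics. They exclude the exponent $2/3$ for every time-ergodic flow, and the exponent $0.704$ for every flow with integrable correlations.

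**Contents.** 1. Introduction. 2. Setting. 3. The Short Memory Limit. 4. Upper Bounds from Two-Point Statistics. 5. Analysis of Flows with a Gaussian Component. A. Proofs of the Preliminary Lemmas. B. Proof of the Splitting Lemma.

## 1 Introduction

This paper concerns the limit $\kappa\to0$ of the statistically stationary solution of

$$
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta\quad\text{in }D=\mathbb T^{d-1}\times(0,1),\qquad \theta|_{z=0}=0,\quad\theta|_{z=1}=1. \tag{1.1}
$$

Here $d\ge2$, $x=(y,z)$, and $u$ is a smooth random divergence free field that vanishes on the walls. Its law does not depend on $\kappa$ and is invariant under translations in $t$ and $y$. We write $w$ for the wall-normal component of $u$ and $\Theta(z)=\mathbb E\theta(t,y,z)$ for the mean profile. The quantity of interest is the mean flux

$$
J_\kappa=\kappa\Theta'-\mathbb E[w\theta], \tag{1.2}
$$

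which does not depend on $z$. The limit $\kappa\to0$ is that of large Schmidt or Prandtl number at fixed Reynolds number.

The exponent in the law $J_\kappa\propto\kappa^s$ is a classical question of heat and mass transfer (see [MY71]). The analogy of Chilton and Colburn [CC34] gives $s=2/3$. It is usually justified by the Taylor expansion $\mathbb E[w\theta]=O(z^3)$, which suggests a cubic eddy diffusivity and a diffusive sublayer of thickness $\kappa^{1/3}$. The matched expansions of [GP06] lead to the same thickness. Landau and Levich [LL87, Lev62] argued for a quartic eddy diffusivity and $s=3/4$. Shaw and Hanratty [SH77] measured $s=0.704$, and the importance of the low frequencies of $w$ was stressed in [SH70, CH83].

The work closest to ours is that of Chertkov, Lebedev, Turitsyn and Chernykh [CL03, LT04, CL09]. They observed that the scalar evolves slowly near a wall and, treating the velocity as white in time, derived a sublayer of thickness $\kappa^{1/4}$ and its equation. The profile in Theorem 2.7 is the one predicted by this formal theory. In the mathematical literature, eddy diffusion near walls was obtained in [FGL22, FL22] for small-scale white noise at fixed $\kappa$. The largest flux under an enstrophy constraint is studied in [DT19], where the flow may depend on $\kappa$. We know of no earlier proof of the exponent for a fixed random flow with a nonzero correlation time.

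Our first goal is to prove the Landau–Levich law, with its constant (Theorem 2.7). The diffusion approximation of [Kha66, PK74] describes a particle in the sublayer over times of order $\kappa^{-1/2}$. It does not by itself give the stationary flux, which depends on every scale between the sublayer and the centre of the channel. In addition, a mean shear is a singular term on that time scale. We work directly with the stationary scalar and prove a flux–gradient relation whose error is summable over dyadic distances from the wall.

Our second goal is to find what replaces this law when the flow forgets its past slowly. Theorem 2.8 bounds the flux using two-point statistics alone. Theorem 2.9 shows that, in the absence of a mean flow, this bound is attained by every nondegenerate Gaussian flow in a natural long memory class. No eddy diffusivity exists there, because its Green–Kubo integral diverges. The lower bound comes instead from an inequality that compares the dissipation with the dependence of the scalar on its recent past.

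Section 2 contains the definitions and the statements. Sections 3, 4 and 5 prove the three theorems in turn, and auxiliary proofs are deferred to the appendices.

### 1.1 Notation and Preliminaries

- We set $\mathbb T=\mathbb R/\mathbb Z$. The product and norm of $L^2(D)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Smoothness is always meant up to the boundary.
- We set $Q=\mathbb T^{d-1}\times(1,4)$, with variables $(y,Z)$. The product of $L^2(Q)$ is $(\cdot,\cdot)$, the norm of $H_0^k(Q)$ is $|\cdot|_k$, and the dual norm is $|\cdot|_{-k}$.
- We fix a probability density $\rho\in C_c^\infty(1,2)$ and put $\psi(Z)=\int_{Z/2}^Z\rho$, so that $\psi\in C_c^\infty(1,4)$.
- Constants $c,C$ may depend on the law of the flow, but not on $\kappa$ or on the length and time scales that we choose. We always take $\kappa$ small.

### 1.2 Elements of Near-Wall Scaling

Let $0<\ell\le1/8$. For a scalar $\theta$ and a vector field $b=(b',b_d)$ on $D$, define on $Q$

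$$
\theta_\ell(y,Z)=\theta(y,\ell Z),\qquad b_\ell(y,Z)=\big(b'(y,\ell Z),\ \ell^{-1}b_d(y,\ell Z)\big).
$$

Then $(b\cdot\nabla\theta)_\ell=b_\ell\cdot\nabla\theta_\ell$, and $b_\ell$ is divergence free if $b$ is. We write $w_\ell=\ell^{-1}w(y,\ell Z)$ for the last component of $u_\ell$, and set

$$
\Delta_\ell=\Delta_y+\ell^{-2}\partial_Z^2,\qquad \mu=\kappa/\ell^2 .
$$

A vector field is *admissible* if it is smooth, divergence free and zero on both walls.

**Lemma 1.1.**

*i) If $b$ is admissible, then $\|b_\ell\|_{C^m(Q)}\le C_m\ell\|b\|_{C^{m+2}(D)}$. If a smooth tensor $K(x,x')$ is admissible in each variable, its rescaling in both variables satisfies $\|K_\ell\|_{C^m}\le C_m\ell^2\|K\|_{C^{m+4}}$.*

*ii) For $g\in H^1_0(Q)$ and $0<\eta\le1$ there is $g_\eta\in H_0^2(Q)$ with*

$$
\eta^{-1}|g-g_\eta|_0+|g_\eta|_1+\eta|g_\eta|_2\le C|g|_1 .
$$

*Proof.* See Appendix A. ∎

## 2 Setting

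### 2.1 Definition of the Velocity Field

**Definition 2.1.** A *flow* is a random family $(u(t))_{t\in\mathbb R}$ of admissible fields, continuous in $t$ with values in every $C^m$, such that:

- its law is invariant under translations in $t$ and $y$;
- $\mathbb E\|u(0)\|_{C^m}^p<\infty$ for all $m$ and $p$.

The mean $\bar u=\mathbb Eu$ depends only on $z$, and incompressibility gives $\mathbb Ew=0$. We denote by $X_t$ the volume preserving flow map of $u$, with $X_0=\mathrm{id}$. We take time translations to act on the underlying probability space.

**Definition 2.2.** A flow has *short memory* if there are $q>1$ and a filtration $(\mathcal F_t)_{t\in\mathbb R}$, with $\mathcal F_t$ the time translate of $\mathcal F_0$, such that for all $m,n$ and $0\le t\le s$

$$
\mathbb E\big\|\mathbb E[u(t)|\mathcal F_0]-\bar u\big\|_{C^m}\le C_m(1+t)^{-q}, \tag{2.1}
$$

$$
\mathbb E\big\|\mathbb E[u(t)\otimes u(s)|\mathcal F_0]-\mathbb E[u(t)\otimes u(s)]\big\|_{C^m(D\times D)}\le C_m(1+t)^{-q}, \tag{2.2}
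$$

$$
\mathbb E\big\|u(0)-\mathbb E[u(0)|\mathcal F_t]\big\|_{C^m}^2\le C_{m,n}(1+t)^{-n}. \tag{2.3}
$$

It has *causal short memory* if in addition $u$ is adapted to $(\mathcal F_t)$.

Every strongly mixing flow with mixing coefficient $\alpha(t)=O(t^{-1-\varepsilon})$ has causal short memory for its natural filtration. Indeed, a centred function $Y$ of the velocity after time $t$ satisfies Davydov's inequality

$$
\mathbb E|\mathbb E[Y|\mathcal F_0]|\le C\alpha(t)^{1-1/p}\|Y\|_{L^p}
$$

(see [Rio17]). Apply it with large $p$ to the spatial derivatives of $u$ and $u\otimes u$, integrate in space, and use the Sobolev embedding.

Without causality, the definition also admits flows that are determined by their own past. An example is obtained by using mode amplitudes $\int e^{-(t-s)^2}dB_s$, with the filtration of the Brownian increments.

Interpolating with higher moments and decreasing $q>1$, we may assume that (2.1) holds in $L^p(\Omega;C^m)$ for some $p>1$. Conditioning on $\mathcal F_{s/2}$ and using (2.3) then gives

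$$
\big\|\mathbb E[u(0)\otimes(u(s)-\bar u)]\big\|_{C^m}\le C_m(1+s)^{-q}. \tag{2.4}
$$

Hence the Green–Kubo diffusivity

$$
A(z)=\int_0^\infty\mathbb E[w(0,y,z)\,w(s,y,z)]\,ds\ \ge0
$$

is well defined, and $A(z)/z^4$ is smooth at $z=0$. Its leading coefficients at the two walls are

$$
a_i=\frac14\int_0^\infty\mathbb E\big[\partial_z^2w(0,y,i)\,\partial_z^2w(s,y,i)\big]\,ds,\qquad i=0,1 . \tag{2.5}
$$

A lower bound on the flux needs some hypothesis in the bulk. If $u$ vanishes in a horizontal slab, for example, then (1.2) gives $J_\kappa=O(\kappa)$. The following qualitative condition is enough.

**Definition 2.3.** An *invariant scalar* is a bounded measurable field of the form $\vartheta(t,x)=\vartheta_0(u(t+\cdot),x)$ such that, for each $t$, $\vartheta(t,X_t(x))=\vartheta(0,x)$ almost everywhere. The flow has *no barrier* if $\mathbb E\int\vartheta(0,y,z)\,dy$ is almost everywhere constant in $z$ for every invariant scalar.

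This holds whenever the joint motion of the velocity and of one fluid particle is ergodic. Theorem 2.9 shows that it also holds as soon as the flow contains an independent component of the following kind, however weak.

**Definition 2.4.** Let $H\in[1/2,1)$. A *nondegenerate Gaussian flow of index $H$* is a finite or countable sum $\sum_k\xi_k(t)\sigma_k(x)$ with the following properties.

- The $\sigma_k$ are admissible, and $\sum_k\|\sigma_k\|_{C^m}<\infty$ for all $m$.
- The tensor $\sum_k\sigma_k(x)\otimes\sigma_k(x')$ is invariant under simultaneous horizontal translations, and
$$
\Gamma(z):=\sum_k(\sigma_k\cdot e_d)^2\ge c\,z^4(1-z)^4 .
$$
- The $\xi_k$ are independent copies of a continuous centred stationary Gaussian process whose spectral density $f$ satisfies, for some $n$,
$$
c|\omega|^{1-2H}(1+|\omega|)^{-2n}\le f(\omega)\le C|\omega|^{1-2H}. \tag{2.6}
$$

Ornstein–Uhlenbeck amplitudes have $H=1/2$. The density $|\omega|^{1-2H}(1+\omega^2)^{-2}$ with $H>1/2$ gives correlations of order $t^{2H-2}$.

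### 2.2 The Stationary Scalar and Its Basic Properties

**Lemma 2.5.** *For every flow and every $\kappa>0$, problem (1.1) has a unique bounded solution defined for all $t\in\mathbb R$. It satisfies $0\le\theta\le1$, the value $\theta(t)$ depends only on $u|_{(-\infty,t]}$, and $(u,\theta)$ is stationary in $t$ and $y$. The flux (1.2) is constant, and*

$$
J_\kappa=\kappa\,\mathbb E\|\nabla\theta(0)\|^2\ge\kappa\int_0^1|\Theta'|^2dz. \tag{2.7}
$$

*If $\tilde\theta$ is the corresponding solution for another admissible velocity $\tilde u\in L^2_{\rm loc}(\mathbb R;C^1)$, then*

$$
\|\theta(0)-\tilde\theta(0)\|^2\le\kappa^{-1}\int_{-\infty}^0\|u(t)-\tilde u(t)\|^2dt. \tag{2.8}
$$

*Proof.* See Appendix A. ∎

We record three consequences in the rescaled variables. For every $g\in H_0^2(Q)$, possibly random,

$$
(\theta_\ell(t)-\theta_\ell(s),g)=\int_s^t\big(\theta_\ell(r),(u_\ell(r)\cdot\nabla+\kappa\Delta_\ell)g\big)\,dr. \tag{2.9}
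$$

If $\ell\ge\kappa^{1/3}$, then $\mu\le\ell$, and Lemma 1.1 gives

$$
\big(\mathbb E|\theta_\ell(t)-\theta_\ell(s)|_{-2}^2\big)^{1/2}\le C\ell|t-s|. \tag{2.10}
$$

Finally, testing (1.2) with $\varphi\in C_c^\infty(1,4)$ gives

$$
J_\kappa\int\varphi=\kappa\int\Theta'(\ell Z)\varphi(Z)\,dZ-\ell\,\mathbb E\big(\theta_\ell(0),w_\ell(0)\varphi\big). \tag{2.11}
$$

We measure the change of the mean profile from each wall by

$$
M(\ell)=\int\Theta(\ell Z)\rho(Z)\,dZ,\qquad M^*(\ell)=\int\big(1-\Theta(1-\ell Z)\big)\rho(Z)\,dZ .
$$

By the definition of $\psi$,

$$
M(2\ell)-M(\ell)=-\int\Theta(\ell Z)\psi'(Z)\,dZ=\ell\int\Theta'(\ell Z)\psi(Z)\,dZ. \tag{2.12}
$$

The reflection $(z,w,\theta)\mapsto(1-z,-w,1-\theta)$ preserves $J_\kappa$ and all our hypotheses, and it exchanges $M$ with $M^*$. We therefore prove estimates at the lower wall only.

**Lemma 2.6.** *If the flow has no barrier and $0<r\le1/8$, then $M(\ell)+M^*(\ell)\to1$ as $\kappa\to0$, uniformly for $\ell\in[r/2,r]$.*

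*Proof.* See Appendix A. ∎

### 2.3 Discussion of the Scaling

The following heuristic explains the exponents and is not used in the proofs. Suppose that time integrals of the velocity grow like $T^H$. At distance $\ell$ from the wall, $w$ has size $\ell^2$, so the flow changes this distance by a fixed fraction in time $\ell^{-1/H}$. Molecular diffusion does the same in time $\ell^2/\kappa$. The two times agree at

$$
\delta=\kappa^{H/(1+2H)},\qquad\text{which suggests}\qquad J_\kappa\approx\kappa/\delta=\kappa^{(1+H)/(1+2H)} .
$$

The Landau–Levich law is the case $H=1/2$. The Chilton–Colburn law is the case $H=1$, in which the flow is frozen.

### 2.4 Main Results

The first result concerns short memory. The mean velocity profile is arbitrary.

**Theorem 2.7.** *Let $u$ be a flow with short memory, and let $a_0,a_1$ be given by (2.5).*

*i) We have $\limsup_{\kappa\to0}\kappa^{-3/4}J_\kappa\le\frac{2\sqrt2}{\pi}\min(a_0,a_1)^{1/4}$. Moreover, locally uniformly for $Z\in[0,\infty)$,*

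$$
\Theta(\kappa^{1/4}Z)-\kappa^{-3/4}J_\kappa\int_0^Z\frac{ds}{1+a_0s^4}\longrightarrow0 .
$$

*ii) If the flow has causal short memory and no barrier, then*

$$
\lim_{\kappa\to0}\kappa^{-3/4}J_\kappa=\frac{2\sqrt2}{\pi}\Big(a_0^{-1/4}+a_1^{-1/4}\Big)^{-1}, \tag{2.13}
$$

*where the right side is read as $0$ if $a_0a_1=0$.*

The second result assumes no mixing. For $H\in[1/2,1]$, consider the condition

$$
\mathbb E\Big\|\int_0^T(u(t)-\bar u)\,dt\Big\|_{C^4}^2\le CT^{2H}\qquad\text{for all }T>0. \tag{$V_H$}
$$

It is automatic for $T\le1$, and for $H=1$. By the Sobolev embedding, it follows from decay of the time correlations of $u$ and of its spatial derivatives, uniformly in $x$. Integrable decay gives $H=1/2$, and decay like $t^{-\gamma}$ with $0<\gamma<1$ gives $H=1-\gamma/2$.

**Theorem 2.8.** *Let $u$ be a flow.*

*i) If $u$ is ergodic in time, then $J_\kappa=o(\kappa^{2/3})$.*

*ii) If $(V_H)$ holds, then $J_\kappa\le C\kappa^{(3-H)/(4-H)}$.*

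*iii) If $\bar u=0$ and $(V_H)$ holds with $1/2<H<1$, then $J_\kappa\le C\kappa^{(1+H)/(1+2H)}$.*

For integrable correlations, ii) gives the exponent $5/7>0.704$. The measured exponent therefore cannot be the asymptotic one for such a flow. If also $\bar u=0$, then iii) gives $J_\kappa=O(\kappa^{3/4-\varepsilon})$ for every $\varepsilon>0$.

The third result shows that iii) is sharp.

**Theorem 2.9.** *Let $u=u'+\sum_k\xi_k\sigma_k$, where the sum is a nondegenerate Gaussian flow of index $H$ and $u'$ is an independent flow, possibly zero.*

*i) The flow $u$ has no barrier.*

*ii) If $H>1/2$ and $\mathbb E\|\int_0^Tu'\,dt\|_{C^4}^4\le CT^{4H}$ for $T\ge1$, then for small $\kappa$*

$$
c\,\kappa^{\frac{1+H}{1+2H}}\le J_\kappa\le C\,\kappa^{\frac{1+H}{1+2H}} .
$$

Thus correlations of order $t^{-\gamma}$ destroy the Landau–Levich law for every $0<\gamma<1$, while strong mixing at any rate $t^{-\gamma}$ with $\gamma>1$ suffices for Theorem 2.7.

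**Example 2.10.** Let $d=2$, and add to any smooth no-slip shear the flow with stream function

$$
z^2(1-z)^2\big(\xi_1(t)\cos2\pi y+\xi_2(t)\sin2\pi y\big),
$$

where $\xi_1,\xi_2$ are independent Ornstein–Uhlenbeck processes with covariance $e^{-|t|}$. Then $a_0=a_1=4\pi^2$. Theorems 2.7 ii) and 2.9 i) give $J_\kappa\sim\frac{2}{\sqrt\pi}\kappa^{3/4}$.

**Remark 2.11.** The velocity is prescribed throughout. The theorems apply to a smooth statistically stationary and horizontally homogeneous Navier–Stokes flow whenever it satisfies their hypotheses, but we do not prove that turbulent solutions do so. For deterministic dynamics the relevant statements are Theorems 2.7 i) and 2.8. We do not claim that Theorem 2.8 ii) is sharp.

## 3 The Short Memory Limit

We prove Theorem 2.7 in three steps. We first close the mean flux at a given distance from the wall. We then solve the closed equation in the sublayer, and finally sum the estimate over the larger scales. Set

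$$
\delta=\kappa^{1/4},\qquad\beta=\tfrac14\min(1,q-1).
$$

Let $L=1$ in the causal case and $L=\delta^{-\beta/4}$ otherwise.

### 3.1 Closing the Mean Flux

**Proposition 3.1.** *Let $u$ have short memory. For $\kappa^{1/3}\le\ell\le1/8$ and $\varphi\in C_c^\infty(1,4)$,*

$$
\Big|J_\kappa\int\varphi-\int\big[(\kappa+A)\Theta'\big](\ell Z)\,\varphi(Z)\,dZ\Big|\le CL^2\big(\kappa+\ell^{3+\beta}\big)\|\varphi\|_{C^3}. \tag{3.1}
$$

*Proof.* Normalise $\|\varphi\|_{C^3}=1$.

*Step 1: measurability.* Apply (2.8) with $\tilde u(t)=\mathbb E[u(t)|\mathcal F_L]$. The resulting $\tilde\theta(0)$ is $\mathcal F_L$-measurable, so (2.3) gives

$$
\mathbb E\|\theta(0)-\mathbb E[\theta(0)|\mathcal F_L]\|^2+\mathbb E\|u(0)-\mathbb E[u(0)|\mathcal F_L]\|_{C^m}^2=O(\kappa^N)\quad\text{for every }N. \tag{3.2}
$$

In the causal case the left side is zero. We may therefore replace $\theta(t)$ and $u(t)$ by their conditional expectations given $\mathcal F_{t+L}$. All other factors and time intervals below are bounded by powers of $1/\kappa$, so the resulting errors remain $O(\kappa^N)$ and we omit them.

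*Step 2: an identity for the advective flux.* Set

$$
g_s=w_\ell(s)\varphi,\qquad G_s=u_\ell(0)\cdot\nabla g_s,\qquad S=2L/\kappa .
$$

Apply (2.9) on $[-S,0]$ with test function $g_0$, take expectations, and translate each term in time. This gives

$$
\mathbb E(\theta_\ell(0),g_0)=\mathbb E(\theta_\ell(0),g_S)+\int_0^S\mathbb E(\theta_\ell(0),\kappa\Delta_\ell g_s)\,ds+\int_0^S\mathbb E(\theta_\ell(0),G_s)\,ds. \tag{3.3}
$$

Put $k(s)=(1+(s-L)_+)^{-q}$. Since $\mathbb Ew=0$, Lemma 1.1 and the $L^p$ form of (2.1) yield

$$
\big\|\mathbb E[g_s|\mathcal F_L]\big\|_{L^p(\Omega;C^2)}\le C\ell\,k(s). \tag{3.4}
$$

By Step 1, the first term on the right of (3.3) is at most $C\ell k(S)\le C\kappa$ in absolute value. The second is at most $C\mu\ell\int_0^\infty k\le CL\kappa/\ell$.

*Step 3: the fluctuating part of $G_s$.* We estimate

$$
c(s)=\mathbb E\big(\theta_\ell(0),G_s-\mathbb EG_s\big)
$$

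in two ways. By (2.4) and Lemma 1.1,

$$
\|\mathbb EG_s\|_{C^0}\le C\ell^2(1+s)^{-q}. \tag{3.5}
$$

In $\mathbb E(\theta_\ell(0),G_s)$, replace $\theta(0)$ and $u(0)$ as in Step 1, condition $g_s$ on $\mathcal F_L$, and use Hölder's inequality with (3.4). Together with (3.5), this gives

$$
|c(s)|\le C\ell^2k(s). \tag{3.6}
$$

For the second estimate let $t=\ell^{-1/2}$. We have $\mathbb E|G_s|_2^2\le C\ell^4$. By (2.10), replacing $\theta_\ell(0)$ by $\theta_\ell(-t-L)$ in $c(s)$ costs at most $C\ell^3(t+L)$. By Step 1 the latter field may be treated as $\mathcal F_{-t}$-measurable. Moreover, (2.2) and the tensor form of Lemma 1.1 give

$$
\mathbb E\big\|\mathbb E[G_s|\mathcal F_{-t}]-\mathbb EG_s\big\|_{C^0}\le C\ell^2t^{-q}.
$$

Since $|\theta|\le1$, we obtain

$$
|c(s)|\le C\ell^2\big(\ell(t+L)+t^{-q}\big)\le CL\ell^{5/2}. \tag{3.7}
$$

Use (3.7) for $s\le L+\ell^{-1/4}$ and (3.6) for larger $s$. Then

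$$
\int_0^S|c(s)|\,ds\le CL^2\ell^{2+1/4}+C\ell^{2+(q-1)/4}\le CL^2\ell^{2+\beta}.
$$

*Step 4: the mean of $G_s$.* Incompressibility and horizontal homogeneity give

$$
\mathbb EG_s=\partial_Z\big(\mathbb E[w_\ell(0)w_\ell(s)]\,\varphi\big),\qquad\text{so}\qquad\int_0^\infty\mathbb EG_s\,ds=\ell^{-2}\partial_Z\big(A(\ell Z)\varphi\big).
$$

By (3.5), the part $s>S$ of this integral is $O(\ell^2\kappa^{q-1})=O(\ell^{2+\beta})$. Integrating by parts in $Z$, we deduce from (3.3) that

$$
\mathbb E(\theta_\ell(0),g_0)=-\ell^{-1}\int[A\Theta'](\ell Z)\varphi(Z)\,dZ+O\big(L\kappa/\ell+L^2\ell^{2+\beta}\big).
$$

Substitution in (2.11) proves (3.1). ∎

### 3.2 The Diffusive Sublayer

*Proof of Theorem 2.7 i).* For $\ell=\lambda\delta$ with $\lambda>0$ fixed, the right side of (3.1) is $o(\delta^3)$.

First take $\ell=\delta$ and $\varphi=\rho$. Move the derivative off $\Theta$ and use $0\le\Theta\le1$. This gives $J_\kappa\le C\delta^3$.

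Now let $P_\kappa(Z)=\Theta(\delta Z)$. By (2.7),

$$
P_\kappa(0)=0,\qquad\int_0^{1/\delta}|P_\kappa'|^2dZ\le\delta J_\kappa/\kappa\le C .
$$

Every sequence $\kappa\to0$ thus has a subsequence along which $\delta^{-3}J_\kappa\to j$ and $P_\kappa\to P$, locally uniformly on $[0,\infty)$ and weakly in $H^1_{\rm loc}$. Also $\delta^{-4}A(\delta Z)\to a_0Z^4$ locally uniformly. Dividing (3.1) with $\ell=\lambda\delta$ by $\delta^3$, we find that $(1+a_0Z^4)P'=j$ on $(\lambda,4\lambda)$. As $\lambda$ is arbitrary,

$$
P(Z)=j\int_0^Z\frac{ds}{1+a_0s^4}. \tag{3.8}
$$

This proves the statement about the profile. The bound on $j$ follows from $P\le1$, its analogue at the upper wall, and

$$
\int_0^\infty\frac{ds}{1+as^4}=\frac{\pi}{2\sqrt2}\,a^{-1/4}. \tag{3.9}
$$

∎

### 3.3 Matching the Two Walls

*Proof of Theorem 2.7 ii).* By part i), we may assume $a_0,a_1>0$. Choose $r_0\le1/8$ such that $A(z)\ge a_0z^4/2$ for $z\le4r_0$, and likewise at the upper wall. For $\delta\le\ell\le r_0$, the function

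$$
\varphi(Z)=\frac{\ell^4\psi(Z)}{\kappa+A(\ell Z)}
$$

is bounded in $C^3$, uniformly in $\ell$ and $\kappa$. Now $L=1$, so (3.1), (2.12) and $J_\kappa\le C\delta^3$ give

$$
|M(2\ell)-M(\ell)|\le C\big((\delta/\ell)^3+\ell^\beta\big).
$$

Fix $\Lambda\ge1$ and $r\le r_0$. Sum this estimate, and the same one for $M^*$, over the dyadic scales from $\Lambda\delta$ up to the one in $(r/2,r]$. Lemma 2.6 gives

$$
\limsup_{\kappa\to0}\big|M(\Lambda\delta)+M^*(\Lambda\delta)-1\big|\le C(\Lambda^{-3}+r^\beta).
$$

Pass to a subsequence along which $\delta^{-3}J_\kappa\to j$, and use (3.8) at both walls. Letting $r\to0$ and $\Lambda\to\infty$, we obtain from (3.9)

$$
j\,\frac{\pi}{2\sqrt2}\big(a_0^{-1/4}+a_1^{-1/4}\big)=1 .
$$

This identifies every subsequential limit and proves (2.13). ∎

## 4 Upper Bounds from Two-Point Statistics

### 4.1 Controlling the Time Increments

The estimate (2.10) ignores cancellations in the time integral of the velocity. The next lemma recovers them. It is a version, in moments, of the a priori estimate for rough transport equations of [BG17, DGHT19]. Set $U_{s,t}=\int_s^tu_\ell(r)\,dr$, and define $R_{s,t}\in H^{-2}(Q)$ by

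$$
(\theta_\ell(t)-\theta_\ell(s),g)=(\theta_\ell(s),U_{s,t}\cdot\nabla g)+(R_{s,t},g). \tag{4.1}
$$

**Lemma 4.1.** *Let $1/2<H<1$ and $p\in\{1,2\}$. Assume that $\|\int_0^Tu\,dt\|_{L^{2p}(\Omega;C^4)}\le CT^H$ for all $T>0$. Put $e(T)=\ell T^H+(\mu T)^{1/2}$. Then, for all $\ell\le1/8$ and $T>0$,*

$$
\|R_{0,T}\|_{L^p(\Omega;H^{-2})}\le Ce(T)^2,\qquad\|\theta_\ell(T)-\theta_\ell(0)\|_{L^{2p}(\Omega;H^{-1})}\le Ce(T).
$$

*Proof.* Let $|g|_1\le1$ and write $g=(g-g_\eta)+g_\eta$ as in Lemma 1.1. Use $|\theta|\le1$ for the first part and (4.1) for the second. This gives

$$
|(\theta_\ell(T)-\theta_\ell(0),g)|\le C\big(\eta+\|U_{0,T}\|_{C^0}+\eta^{-1}|R_{0,T}|_{-2}\big).
$$

Optimising in $\eta$, or using the trivial bound when $|R_{0,T}|_{-2}>1$, we get

$$
|\theta_\ell(T)-\theta_\ell(0)|_{-1}\le C\big(\|U_{0,T}\|_{C^0}+|R_{0,T}|_{-2}^{1/2}\big). \tag{4.2}
$$

Next, (4.1) implies

$$
(R_{0,2T},g)=(R_{0,T},g)+(R_{T,2T},g)+\big(\theta_\ell(T)-\theta_\ell(0),U_{T,2T}\cdot\nabla g\big).
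$$

Let $N(T)=\|R_{0,T}\|_{L^p(\Omega;H^{-2})}$. Lemma 1.1 gives $\|U_{0,T}\|_{L^{2p}(\Omega;C^1)}\le C\ell T^H$. By stationarity, Hölder's inequality and (4.2),

$$
N(2T)\le2N(T)+C\ell T^H\big(\ell T^H+N(T)^{1/2}\big),
$$

and therefore

$$
\Big(\frac{N(2T)}{2T}\Big)^{1/2}\le\Big(\frac{N(T)}T\Big)^{1/2}+C\ell T^{H-1/2}. \tag{4.3}
$$

To start the iteration, note that by (2.9)

$$
(R_{0,T},g)=\int_0^T\big(\theta_\ell(t)-\theta_\ell(0),u_\ell(t)\cdot\nabla g\big)\,dt+\int_0^T(\theta_\ell(t),\kappa\Delta_\ell g)\,dt .
$$

For fixed $\kappa$ and $\ell$, the first term is $o(T)$ in $L^p(\Omega;H^{-2})$, because $\theta$ is bounded and continuous in time with values in $L^2$. Hence $\limsup_{T\to0}N(T)/T\le C\mu$.

Sum (4.3) over the times $2^{-n}T$. The series converges because $H>1/2$, and gives $N(T)^{1/2}\le Ce(T)$. The second assertion follows from (4.2). ∎

### 4.2 Averaging the Flux in Time

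*Proof of Theorem 2.8.* Put

$$
g_{s,t}=\rho\int_s^tw_\ell(r)\,dr,\qquad I(T)=T^{-1}\mathbb E(\theta_\ell(0),g_{0,T}).
$$

As $T\to0$, $I(T)$ converges to $I(0):=\mathbb E(\theta_\ell(0),w_\ell(0)\rho)$. Integrating by parts in (2.11) gives

$$
J_\kappa\le C\kappa/\ell+\ell|I(0)|. \tag{4.4}
$$

By stationarity,

$$
I(T)-I(2T)=\frac1{2T}\,\mathbb E\big(\theta_\ell(T)-\theta_\ell(0),g_{T,2T}\big). \tag{4.5}
$$

Under $(V_H)$, Lemma 1.1 and $\mathbb Ew=0$ give

$$
(\mathbb E|g_{0,T}|_2^2)^{1/2}\le C\ell T^H,\qquad|I(T)|\le C\ell T^{H-1}. \tag{4.6}
$$

If $\ell\ge\kappa^{1/3}$, then (2.10) bounds (4.5) by $C\ell^2T^H$. Summing over dyadic times,

$$
|I(0)|\le|I(T)|+C\ell^2T^H. \tag{4.7}
$$

i) By the mean ergodic theorem in a Sobolev space embedded in $C^4$, we have $|I(T)|\le\ell\,\varepsilon(T)$, where $\varepsilon(T)\to0$ as $T\to\infty$ and $\varepsilon$ does not depend on $\ell$ or $\kappa$. Use (4.4) and (4.7) with $H=1$ and $\ell=\Lambda\kappa^{1/3}$, where $\Lambda\ge1$. Then

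$$
\kappa^{-2/3}J_\kappa\le C\big(\Lambda^{-1}+\Lambda^2\varepsilon(T)+\Lambda^3\kappa^{1/3}T\big).
$$

Let $\kappa\to0$, then $T\to\infty$, and then $\Lambda\to\infty$.

ii) Take $T=1/\ell$ in (4.6) and (4.7). Then (4.4) gives $J_\kappa\le C(\kappa/\ell+\ell^{3-H})$. Choose $\ell=\kappa^{1/(4-H)}\ge\kappa^{1/3}$.

iii) Take $\ell=\kappa^{H/(1+2H)}$ and $T_0=\ell^{-1/H}=1/\mu$. For $T=2^{-n}T_0$ we have $e(T)\le2^{1-n/2}$. Lemma 4.1 with $p=1$, together with (4.5) and (4.6), gives

$$
|I(T)-I(2T)|\le Ce(T)\,\ell T^{H-1}\le C2^{-n(H-1/2)}\ell^{1/H}.
$$

Since $|I(T_0)|\le C\ell^{1/H}$, summation gives $|I(0)|\le C\ell^{1/H}$. Both terms in (4.4) are then at most $C\kappa^{(1+H)/(1+2H)}$. ∎

## 5 Analysis of Flows with a Gaussian Component

In this section $u=u'+\sum_k\xi_k\sigma_k$ is as in Theorem 2.9. Even when the memory is long, the Gaussian part contains independent variables that are localised in time. Fix a probability density $h\in C_c^\infty(0,1)$.

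**Lemma 5.1.** *For every $T>0$ there is $b=b(T)>0$, with $b\ge cT^H$ for $T\ge1$, such that the processes $\xi_k$ can be realised as*

$$
\xi_k(t)=\xi_k'(t)+\sum_{i\in\mathbb Z}\zeta_{k,i}\,h_i(t),\qquad h_i(t)=\frac bT\,h\Big(\frac tT-i\Big). \tag{5.1}
$$

*The $\zeta_{k,i}$ are standard Gaussian variables. The $\xi_k'$ are continuous Gaussian processes whose laws are invariant under translation by $T$. All these objects and $u'$ are independent.*

*Proof.* See Appendix B. ∎

Our statements depend only on the law of $u$, so we may use a different realisation for each $T$. We write $\zeta_k=\zeta_{k,0}$. These variables affect $u$ only during the interval $(0,T)$.

### 5.1 Absence of Barriers

*Proof of Theorem 2.9 i).* Let $\vartheta$ be an invariant scalar. We first show, following Hopf's classical argument, that $\vartheta(0)$ is a function of the past of $u$ and also a function of its future. For each $t$,

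$$
\vartheta(0,x)=\vartheta_0(u(t+\cdot),X_t(x)),
$$

and the map $(u,x)\mapsto(u(t+\cdot),X_t(x))$ preserves the product measure. Approximate $\vartheta_0$ in $L^2$, within $\varepsilon$, by a function of $(u|_{[-n,n]},x)$. Taking $t=n$ and $t=-n$, we approximate $\vartheta(0)$ within $\varepsilon$ by a function of $(u|_{[0,\infty)},x)$, and by a function of $(u|_{(-\infty,0]},x)$. Letting $\varepsilon\to0$ proves the claim.

It follows that, in the realisation (5.1), neither $\vartheta(0)$ nor $\vartheta(T)$ depends on $\zeta_k$. For $g\in C_c^\infty(D)$ we have

$$
\langle\vartheta(T),g\rangle=\langle\vartheta(0),g\circ X_T\rangle\quad\text{almost surely}.
$$

Freeze all variables except $\zeta_k$. The right side is smooth in $\zeta_k$ and, by Fubini's theorem, almost everywhere constant. Its derivative therefore vanishes. After division by $b$, this says that

$$
\Big\langle\vartheta(0),\ (\nabla g\circ X_T)\cdot\int_0^T\nabla X_T(\nabla X_t)^{-1}(\sigma_k\circ X_t)\,h(t/T)\,\frac{dt}T\Big\rangle=0\quad\text{almost surely}.
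$$

This identity involves only $u$, so it holds for every $T$ on the original probability space. Letting $T\to0$ along a sequence gives $\langle\vartheta(0),\sigma_k\cdot\nabla g\rangle=0$.

Take $g=(\sigma_k\cdot e_d)\phi(z)/\Gamma(z)$ with $\phi\in C_c^\infty(0,1)$, and sum over $k$. Incompressibility and horizontal homogeneity give

$$
\sum_k\sigma_k\cdot\nabla\big((\sigma_k\cdot e_d)\phi/\Gamma\big)=\phi'. \tag{5.2}
$$

Hence $\langle\vartheta(0),\phi'\rangle=0$ for every such $\phi$, which proves the assertion. ∎

### 5.2 A Dissipation Inequality

The next estimate bounds the dependence of $\theta(T)$ on the variables $\zeta_k$ by the dissipation. It is a quantitative counterpart, for $\kappa>0$, of the measurability used above, and is similar in spirit to Ledrappier's invariance principle [Led86].

**Lemma 5.2.** *For deterministic $g_k\in L^2(D)$ with $\sum_k\|g_k\|^2<\infty$,*

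$$
\Big|\sum_k\mathbb E\big[\zeta_k\langle\theta(T),g_k\rangle\big]\Big|^2\le2TJ_\kappa\sum_k\|g_k\|^2 .
$$

*Proof.* Let $\mathcal G_j$ be generated by $u'$, all the $\xi'_k$, and the $\zeta_{k,i}$ with $i\ge j$. The velocity at times $t\ge0$ is $\mathcal G_0$-measurable. Consequently

$$
v(t)=\theta(t)-\mathbb E[\theta(t)|\mathcal G_0]
$$

solves the equation in (1.1) for $t\ge0$, with zero boundary values. The energy identity, the bound $\mathbb E\|\nabla v\|^2\le\mathbb E\|\nabla\theta\|^2$ and (2.7) give

$$
\mathbb E\|v(0)\|^2-\mathbb E\|v(T)\|^2=2\kappa\int_0^T\mathbb E\|\nabla v\|^2dt\le2TJ_\kappa .
$$

By invariance under translation by $T$,

$$
\mathbb E\|v(0)\|^2=\mathbb E\|\theta(T)-\mathbb E[\theta(T)|\mathcal G_1]\|^2.
$$

Since $\mathcal G_1\subset\mathcal G_0$, Pythagoras' theorem yields

$$
\mathbb E\big\|\mathbb E[\theta(T)|\mathcal G_0]-\mathbb E[\theta(T)|\mathcal G_1]\big\|^2\le2TJ_\kappa .
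$$

The field $\sum_k\zeta_kg_k$ is $\mathcal G_0$-measurable and has zero conditional expectation given $\mathcal G_1$. Its second moment is $\sum_k\|g_k\|^2$. The Cauchy–Schwarz inequality concludes the proof. ∎

### 5.3 The Regime $1/2<H<1$

*Proof of Theorem 2.9 ii).* The upper bound in (2.6) gives $\operatorname{Var}\int_0^T\xi_k\le CT^{2H}$. Hence $u$ satisfies the hypothesis of Lemma 4.1 with $p=2$, and in particular $\bar u=0$. The upper bound on $J_\kappa$ is then Theorem 2.8 iii).

For the lower bound, set

$$
\delta=\kappa^{H/(1+2H)},\qquad j=\frac{\delta J_\kappa}{\kappa}=\frac{J_\kappa}{\delta^{1+1/H}} .
$$

We must show that $\liminf_{\kappa\to0}j>0$. We do so by showing that, when $j$ is small, the mean profile cannot rise from $0$ to $1$.

*Step 1: one dyadic layer.* Let $\delta\le\ell\le1/8$ and $T\ge1$, and use the realisation (5.1). Let $s_k$ be the last component of $(\sigma_k)_\ell$, and define on $Q$

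$$
g_k=\frac{s_k\,\psi}{\sum_is_i^2}.
$$

The denominator equals $\ell^{-2}\Gamma(\ell Z)\ge c\ell^2$. Lemma 1.1 and the computation (5.2) give

$$
\sum_k|g_k|_2\le C/\ell,\qquad\sum_k(\sigma_k)_\ell\cdot\nabla g_k=\psi'.
$$

We have $U_{0,T}=U'+b\sum_k\zeta_k(\sigma_k)_\ell$, where the pair $(\theta(0),U')$ is independent of $(\zeta_k)_k$. Take $g=g_k$ in (4.1), multiply by $\zeta_k$, take expectations and sum over $k$. By (2.12),

$$
\sum_k\mathbb E\big[\zeta_k(\theta_\ell(T),g_k)\big]=-b\big(M(2\ell)-M(\ell)\big)+\sum_k\mathbb E\big[\zeta_k(R_{0,T},g_k)\big].
$$

By Lemma 4.1, the last sum is at most $Ce(T)^2/\ell$ in absolute value. To bound the left side, apply Lemma 5.2 to the functions $\ell^{-1}g_k(y,z/\ell)$, whose squared norms in $L^2(D)$ are $\ell^{-1}|g_k|_0^2$. The resulting bound is $C\ell^{-1}(TJ_\kappa/\ell)^{1/2}$.

Write $\eta=\ell T^H$, so that $b\ell\ge c\eta$. We have shown that

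$$
|M(2\ell)-M(\ell)|\le\frac C\eta\Big((TJ_\kappa/\ell)^{1/2}+\eta^2+\mu T\Big). \tag{5.3}
$$

*Step 2: choice of $T$.* Fix $\lambda\in(0,1)$ and put $\chi=\delta/\ell\le1$. Choose $T$ so that

$$
\eta=\max(\ell,\lambda\chi).
$$

Then $T\ge1$ and $\eta\le1$. Since $1/H>1$,

$$
TJ_\kappa/\ell=j\,\eta^{1/H}\chi^{1+1/H}\le j\,\eta\chi^2,\qquad\mu T=\eta^{1/H}\chi^{2+1/H}\le\eta^{1/H}.
$$

With $\alpha=1/H-1\in(0,1)$, estimate (5.3) becomes

$$
|M(2\ell)-M(\ell)|\le C\Big((j\chi/\lambda)^{1/2}+(\lambda\chi)^\alpha+\ell^\alpha\Big). \tag{5.4}
$$

*Step 3: summation.* By (2.7) and $\Theta(0)=0$,

$$
M(\delta)\le(2\delta J_\kappa/\kappa)^{1/2}=(2j)^{1/2}.
$$

Fix $r\le1/8$, and sum (5.4) over the dyadic scales from $\delta$ up to the one in $(r/2,r]$. Do the same for $M^*$. Lemma 2.6 then gives

$$
1\le C\Big((j/\lambda)^{1/2}+\lambda^\alpha+r^\alpha\Big)+o(1)\qquad\text{as }\kappa\to0,
$$

with $C$ independent of $\lambda$ and $r$. Choose these so that $C(\lambda^\alpha+r^\alpha)\le1/2$. It follows that $\liminf j\ge\lambda/(4C^2)>0$. ∎

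## A Proofs of the Preliminary Lemmas

*Proof of Lemma 1.1.* i) On the wall, $b=0$ and $\partial_zb_d=-\operatorname{div}_yb'=0$. Taylor's formula gives

$$
b_\ell(y,Z)=\ell\Big(Z\int_0^1\partial_zb'(y,s\ell Z)\,ds,\ \ Z^2\int_0^1(1-s)\,\partial_z^2b_d(y,s\ell Z)\,ds\Big),
$$

and the first bound follows. For $K$, apply this formula in each variable.

ii) Extend $g$ by zero and set $\tilde g(y,Z)=g\big(y,\frac52+(1+\eta)(Z-\frac52)\big)$. The support of $\tilde g$ is at distance at least $3\eta/4$ from $\partial Q$, and $|\tilde g|_1\le C|g|_1$. Integrating the derivative in the dilation parameter gives $|g-\tilde g|_0\le C\eta|g|_1$. Let $g_\eta$ be the mollification of $\tilde g$ at radius $\eta/2$. ∎

*Proof of Lemma 2.5.* By the energy identity and Poincaré's inequality, the difference of two solutions of (1.1) decays in $L^2$ at least like $e^{-\pi^2\kappa t}$. The solutions with value $z$ at time $-n$ take values in $[0,1]$, and therefore converge as $n\to\infty$. This gives existence, uniqueness and dependence on the past. Uniqueness gives stationarity.

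Taking expectations in (1.1) shows that (1.2) is constant. The energy identity for $\theta-z$, stationarity and $\langle w,z\rangle=0$ give

$$
\kappa\,\mathbb E\|\nabla(\theta-z)\|^2=-\mathbb E\langle w,\theta\rangle.
$$

Hence $\kappa\mathbb E\|\nabla\theta\|^2=\kappa-\mathbb E\langle w,\theta\rangle$, which is the integral of (1.2) over $z$. Jensen's inequality completes the proof of (2.7).

Finally, $v=\theta-\tilde\theta$ vanishes on the walls and solves

$$
\partial_tv+\tilde u\cdot\nabla v-\kappa\Delta v=-\operatorname{div}\big((u-\tilde u)\theta\big).
$$

Since $|\theta|\le1$, we get $\frac d{dt}\|v\|^2+\pi^2\kappa\|v\|^2\le\kappa^{-1}\|u-\tilde u\|^2$. Integration from $-\infty$ gives (2.8). ∎

*Proof of Lemma 2.6.* Along a subsequence of any sequence $\kappa\to0$, the fields $\theta(0)$ converge weakly in $L^2(\Omega\times D)$ to a bounded function $\vartheta_0(u,x)$. Then $\theta(t)$ converges weakly to $\vartheta(t)=\vartheta_0(u(t+\cdot),\cdot)$ for every $t$. For $g\in C_c^\infty(D)$,

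$$
\langle\theta(t),g\circ X_t^{-1}\rangle-\langle\theta(0),g\rangle=\kappa\int_0^t\langle\theta(s),\Delta(g\circ X_s^{-1})\rangle\,ds .
$$

The left side is bounded by a deterministic constant, and the right side tends to zero almost surely. So both tend to zero in $L^2(\Omega)$, and $\vartheta$ is an invariant scalar.

As there is no barrier, $\Theta$ converges weakly in $L^2(0,1)$ to a constant. The functions $\ell^{-1}\rho(\cdot/\ell)$ with $\ell\in[r/2,r]$, and their reflections, form a compact subset of $L^2(0,1)$. Therefore $M+M^*\to1$ uniformly on $[r/2,r]$ along the subsequence. The original sequence was arbitrary, which proves the lemma. ∎

## B Proof of the Splitting Lemma

*Proof of Lemma 5.1.* It is enough to treat one process $\xi$. Let $\Psi=\sum_ic_ih_i$ be a finite sum with $\sum_i c_i^2=1$. The $h_i$ have disjoint supports, so

$$
\int|\omega|^{2s}|\hat\Psi(\omega)|^2d\omega\le C_sb^2T^{-1-2s}
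$$

for integers $s\ge0$, and by interpolation for all real $s\ge0$. By (2.6), $1/f\le C(|\omega|^{2H-1}+|\omega|^{2H-1+2n})$. For $g\in C_c^\infty(\mathbb R)$, Plancherel's theorem and the Cauchy–Schwarz inequality give

$$
\Big|\int\Psi g\Big|^2\le C\int\frac{|\hat\Psi|^2}{f}\int f|\hat g|^2\le Cb^2T^{-2H}(1+T^{-2n})\operatorname{Var}\Big(\int g\xi\Big).
$$

Choose $b=cT^H\min(1,T)^n$ with $c$ small, and take the supremum over the coefficients $c_i$. We obtain

$$
\sum_i\Big(\int h_ig\Big)^2\le\operatorname{Var}\Big(\int g\xi\Big).
$$

Thus the continuous kernel $\mathbb E[\xi(t)\xi(s)]-\sum_ih_i(t)h_i(s)$ is positive semidefinite. It is invariant under simultaneous translation of $t$ and $s$ by $T$.

Let $\xi'$ be a centred Gaussian process with this covariance, independent of a sequence of independent standard Gaussians $(\zeta_i)$. Then $\xi'+\sum_i\zeta_ih_i$ has the finite-dimensional distributions of $\xi$, and so has a continuous version. The sum over $i$ is smooth, so $\xi'$ has a continuous version as well. ∎
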